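# An elementary proof of local well-posedness for the reduced Vlasov–Poisson system with radiation damping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bauer proved local existence, uniqueness and higher regularity for the reduced Vlasov–Poisson system with radiation damping, with bounds uniform in the damping parameter. We give a short proof of the full theorem. The damping term is a bilinear form containing one derivative, which can be placed on either factor. As a result, no singular integral has to be estimated. All space and time derivatives are then bounded in one induction, without estimating any derivative of the characteristic flow.

## 1. Introduction

### The theorem

For a pair $f=(f^+,f^-)$ of functions of $(t,x,p)\in\mathbb R\times\mathbb R^3\times\mathbb R^3$, put
$$\rho_f^\pm=\int f^\pm\,dp,\qquad j_f^\pm=\int pf^\pm\,dp,\qquad E_f=K*(\rho_f^+-\rho_f^-),\qquad K(x)=\frac{x}{|x|^3},$$
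$$D_f^{[2]}=\int E_f\,(\rho_f^++\rho_f^-)\,dx,\qquad D_f^{[3]}=2\int\Big(\rho_f^+H(j_f^-)-\rho_f^-H(j_f^+)\Big)dx,$$
where
$$H(j)(x)=\mathrm{p.v.}\!\int\frac1{|y|^3}\Big(\mathrm{id}-3\frac{y\otimes y}{|y|^2}\Big)j(x+y)\,dy+\frac{4\pi}3\,j(x).$$
For $0\le\varepsilon\le1$, the system is
$$\partial_tf^\pm+p\cdot\nabla_xf^\pm\pm F_f\cdot\nabla_pf^\pm=0,\qquad F_f=E_f+\varepsilon D_f^{[3]},\qquad f(0)=f^\circ. \tag{1}$$

As in [1], a solution is *classical* if $f$ is $C^1$, the quantities $\rho_f^\pm,j_f^\pm,E_f,D_f^{[3]}$ exist and are $C^1$, and $E_f$ is bounded on $I\times\mathbb R^3$ for each compact time interval $I$. The definition in [1] also asks that $f^\pm\ge0$. This property is inherited from the data along characteristics and is not used below.

Let $Q_R=\{(x,p):|x|\le R,\ |p|\le R\}$.

**Theorem** (Bauer [1, Theorem 2]). *Let $k\ge1$ and $R_0,S_0>0$. There are constants $\hat T=\hat T(R_0,S_0)>0$ and $M=M(k,R_0,S_0)$ with the following property. Suppose that $f^{\circ,\pm}\in C^\infty(\mathbb R^6)$ are supported in $Q_{R_0}$ and that $\|f^{\circ,\pm}\|_{C^k}\le S_0$. Then for every $\varepsilon\in[0,1]$, problem (1) has a unique classical solution $f$ on a maximal interval $[0,T_\varepsilon)$. The functions $f$, $E_f$ and $D_f^{[3]}$ are $C^\infty$ on this whole interval, and:*

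*(a) $\hat T\le T_\varepsilon$.*

*(b) $f^\pm(t,x,p)=0$ if $0\le t\le\hat T$ and $\max(|x|,|p|)\ge M$.*

*(c) For $0\le t\le\hat T$ and $0\le l\le k$,*
$$\|\partial_{t,x,p}^lf^\pm(t)\|_\infty+\|\partial_{t,x}^lE_f(t)\|_\infty+\Big|\frac{d^l}{dt^l}D_f^{[3]}(t)\Big|\le M.$$

*(d) $\frac{d}{dt}D_f^{[2]}=D_f^{[3]}$ throughout the interval of existence.*

The formulation in [1] follows by taking $M(T)=M$ for all $T<\hat T$.

### Previous work

Kunze and Rendall proved global existence for a related damped system [2]. In [3] they considered the present one and called it a borderline case for local existence, because $D^{[3]}$ contains second derivatives of the potential. Bauer [1] proved the theorem above, and I know of no other proof of the full statement. As reported in [1], Chen and Zhang [4] obtained global solutions for small data, and Lindner had earlier proved higher spatial regularity for $\varepsilon=0$.

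Bauer adapts the Vlasov–Poisson argument of Batt [5], as presented by Rein [6]. His proof uses:

- the Calderón–Zygmund inequality for $H$;
- Batt's logarithmic estimates for $\nabla_xE$;
- volume preservation of the flow;
- the multivariate Faà di Bruno formula;
- a four-part induction that includes both bounds for, and convergence of, the derivatives of the approximate flows and fields.

### What is new

The proof below uses none of these five ingredients. Its only tools beyond calculus are smooth dependence for ODEs, Gronwall's lemma and the Arzelà–Ascoli theorem.

The main point is the two-sided estimate (6). The derivative apparently lost in $D^{[3]}$ can always be moved to the less differentiated factor. This gives the contraction estimate, and it also bounds $k$ time derivatives of $D^{[3]}$ by only $k$ derivatives of $f$, as (c) requires. We can therefore treat time as a seventh coordinate and obtain all higher bounds from one linear Gronwall inequality.

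The surrounding method is classical. Bounding iterates in high norms and contracting in a low norm is standard for hyperbolic systems [7, Chapter 2]. For Vlasov–Poisson, the use of $\nabla E=K*\nabla\rho$ in the local theory is known; see for example [8, Section 2]. So is propagating regularity by differentiating the equation [9]. Identity (2) and the computation for (d) appear in the derivation of the model in [1], and are proved again here.

### Notation

For a function $u$ of some or all of the variables $(t,x,p)$, let
$$|u|_m=|u(t)|_m=\max_{|\alpha|\le m}\ \sup_{x,p}|\partial^\alpha u(t,x,p)|,\qquad\alpha\in\mathbb N_0^7.$$
This norm is taken at a fixed time but **includes time derivatives**. For pairs we take the larger of the two norms. No constant depends on $\varepsilon$, and the constants in Sections 2 and 3 do not depend on $T$.

## 2. The force

For $j\in C^1_c(\mathbb R^3;\mathbb R^3)$ we have
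$$H(j)=K*\operatorname{div}j. \tag{2}$$
Indeed, $DK(y)=|y|^{-3}(\mathrm{id}-3\,y\otimes y/|y|^2)$, and the divergence theorem gives
$$-\int_{|y|>\eta}K(y)\operatorname{div}j(x+y)\,dy=\int_{|y|>\eta}DK(y)\,j(x+y)\,dy+\int_{|y|=\eta}\frac{y\otimes y}{\eta^4}\,j(x+y)\,dS.$$
As $\eta\to0$, the left side tends to $(K*\operatorname{div}j)(x)$ because $K$ is odd, and the last term tends to $\frac{4\pi}3j(x)$.

For scalar functions write $\langle\varphi,\psi\rangle=\int\varphi\,(K*\psi)\,dx\in\mathbb R^3$. By (2), every compactly supported $C^1$ pair $f$ satisfies
$$D_f^{[3]}=B(f,f),\qquad\text{where}\quad B(f,g)=2\langle\rho_f^+,\operatorname{div}j_g^-\rangle-2\langle\rho_f^-,\operatorname{div}j_g^+\rangle. \tag{3}$$

**Lemma 1.** *Let $f,g$ be $C^1$ pairs on $[0,T]\times\mathbb R^6$, supported in $Q_R$ at each time. Then*
$$|F_f-F_g|_0\le C_R\,(1+|f|_1+|g|_1)\,|f-g|_0. \tag{4}$$
*If $f$ is smooth, so are $E_f$ and $D_f^{[3]}$, and for $m\ge1$,*
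$$|F_f|_m\le|E_f|_m+|D_f^{[3]}|_m\le C_{m,R}\,\big(1+|f|_{\max(1,m-1)}\big)\,|f|_m. \tag{5}$$

*Proof.* Splitting at $|x-y|=1$ shows that $\int_{|y|\le R}|K(x-y)|\,dy\le4\pi+\frac{4\pi}3R^3$ for every $x$. Derivatives commute with convolution by $K$, so
$$|E_f|_m\le C_R|f|_m\quad(m\ge0),\qquad|B(f,g)|\le C_R|f|_0|g|_1.$$
Integration by parts gives $\langle\varphi,\partial_i\psi\rangle=-\langle\partial_i\varphi,\psi\rangle$. The derivative in $B$ can therefore be moved to the first factor, and
$$|B(f,g)|\le C_R\min\big\{|f|_0|g|_1,\ |f|_1|g|_0\big\}. \tag{6}$$
Now (4) follows from $E_f-E_g=E_{f-g}$ and $B(f,f)-B(g,g)=B(f-g,f)+B(g,f-g)$.

For (5), let $l\le m$. Then
$$\frac{d^l}{dt^l}B(f,f)=\sum_{a+b=l}\binom la B(\partial_t^af,\partial_t^bf).$$
By (6), each term is at most $C_{m,R}|f|_r|f|_s$ with $r=\min(a,b)+1$ and $s=\max(a,b)$. Both indices are at most $m$. Since $r+s\le m+1$, one of them is at most $m-1$ when $m\ge2$. ∎

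## 3. Linear transport

Let $F\in C^1([0,T]\times\mathbb R^3;\mathbb R^3)$ satisfy $|F|\le A$. Define an operator on pairs by
$$(L_Fu)^\pm=(\partial_t+p\cdot\nabla_x\pm F\cdot\nabla_p)u^\pm.$$
The characteristics $\dot X=P$, $\dot P=\pm F(t,X)$ exist on all of $[0,T]$, because $F$ is bounded. Integrating along them gives, for every $C^1$ pair $u$,
$$|u(t)|_0\le|u(0)|_0+\int_0^t|L_Fu|_0\,ds. \tag{7}$$

The problem $L_Fg=0$, $g(0)=f^\circ$ has exactly one $C^1$ solution, obtained by transporting $f^\circ$ along the characteristics. It is smooth if $F$ is smooth, and $g(t)$ is supported in the set
$$|p|\le R_0+At,\qquad|x|\le R_0+t(R_0+At). \tag{8}$$

**Lemma 2.** *If $F$ is smooth with bounded derivatives, this solution satisfies, for $m\ge1$,*
$$|g(t)|_m\le|g(0)|_m+c_m\int_0^t\sum_{i=1}^m(1+|F|_i)\,|g|_{m+1-i}\,ds, \tag{9}$$
$$|g(0)|_m\le C_{m,R_0}\,(1+|F(0)|_{m-1})^m\,\|f^\circ\|_{C^m}. \tag{10}$$

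*Proof.* By the Leibniz rule,
$$(L_F\partial^\alpha g)^\pm=-\sum_{0\ne\beta\le\alpha}\binom\alpha\beta\,\partial^\beta(p,\pm F)\cdot\nabla_{x,p}\,\partial^{\alpha-\beta}g^\pm.$$
Applying (7) to $\partial^\alpha g$ for $|\alpha|\le m$ gives (9).

Let $\sigma_l$ be the largest supremum norm at $t=0$ of a derivative of $g$ of order at most $m$ that contains at most $l$ time derivatives. Thus $\sigma_0=\|f^\circ\|_{C^m}$ and $\sigma_m=|g(0)|_m$. Differentiating $\partial_tg^\pm=-p\cdot\nabla_xg^\pm\mp F\cdot\nabla_pg^\pm$ at most $m-1$ times gives
$$\sigma_{l+1}\le C_{m,R_0}(1+|F(0)|_{m-1})\,\sigma_l,$$
which proves (10). ∎

## 4. Proof of the theorem

Define $f_0(t)=f^\circ$. Writing $F_n=F_{f_n}$, define $f_{n+1}$ by
$$L_{F_n}f_{n+1}=0,\qquad f_{n+1}(0)=f^\circ.$$
By Lemma 1 and (8), each $f_n$ is smooth and has compact support on every bounded time interval.

### Step 1. Support and first derivatives

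The field $F_n(0)=F_{f^\circ}$ does not depend on $n$. So (5) and (10) give a constant $S=S(R_0,S_0)$ with $|f_n(0)|_1\le S$ for all $n$.

Put $R=R_0+1$. By (5), there is $A=A(R_0,S_0)\ge R$ such that $1+|F_f|_1\le A$ for every smooth $f$ supported in $Q_R$ with $|f|_1\le2S$. Choose $\hat T>0$ with
$$A\hat T\le1,\qquad e^{c_1A\hat T}\le2.$$
We claim that, for all $n$ and $0\le t\le\hat T$,
$$\operatorname{supp}f_n(t)\subset Q_R,\qquad|f_n(t)|_1\le2S. \tag{11}$$
This holds for $n=0$. If it holds for $n$, then $1+|F_n|_1\le A$. Hence (8) gives $\operatorname{supp}f_{n+1}(t)\subset Q_R$, while (9) and Gronwall's lemma give $|f_{n+1}(t)|_1\le Se^{c_1At}\le2S$.

### Step 2. Higher derivatives

We claim that, for every $m\ge1$,
$$|f_n(t)|_m\le M_m\qquad(n\ge0,\ 0\le t\le\hat T), \tag{12}$$
where $M_m$ depends only on $m,R_0,S_0$ and an upper bound for $\|f^\circ\|_{C^m}$. The constants $C$ in this step have the same dependence.

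The case $m=1$ is (11). Let $m\ge2$ and assume (12) for $m-1$. By (5) and (10),
$$|F_n|_{m-1}\le C,\qquad|F_n|_m\le C|f_n|_m,\qquad|f_n(0)|_m\le C.$$
In (9), the norm $|F_n|_m$ is multiplied only by $|f_{n+1}|_1\le2S$. Therefore
$$|f_{n+1}(t)|_m\le C+C\int_0^t\big(|f_n|_m+|f_{n+1}|_m\big)\,ds.$$
For each $N$, the continuous function $y(t)=\max_{n\le N}|f_n(t)|_m$ thus satisfies $y(t)\le C+2C\int_0^ty\,ds$. Gronwall's lemma gives $y\le Ce^{2C\hat T}$ independently of $N$, which proves (12).

### Step 3. Existence and (a)–(c)

Let $f,g,\tilde f,\tilde g$ be compactly supported $C^1$ pairs on $[0,T]\times\mathbb R^6$ with
$$L_{F_f}\tilde f=0,\qquad L_{F_g}\tilde g=0,\qquad\tilde f(0)=\tilde g(0).$$
Then $\big(L_{F_f}(\tilde f-\tilde g)\big)^\pm=\mp(F_f-F_g)\cdot\nabla_p\tilde g^\pm$. By (7) and (4),
$$|(\tilde f-\tilde g)(t)|_0\le C\int_0^t|f-g|_0\,ds, \tag{13}$$
where $C$ depends only on bounds for the supports and for $|f|_1,|g|_1,|\tilde g|_1$.

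By (11), this applies to consecutive iterates with a fixed $C$, so
$$|(f_{n+1}-f_n)(t)|_0\le4S\,\frac{(Ct)^n}{n!}.$$
Hence $f_n$ converges uniformly on $[0,\hat T]\times\mathbb R^6$ to a pair $f$. By (12) and Arzelà–Ascoli, the convergence holds in every $C^m$. Thus $f$ is smooth and satisfies (11) and (12).

By (4), $F_n\to F_f$ uniformly, so $f$ solves (1). By Lemma 1, it is a classical solution and $E_f$, $D_f^{[3]}$ are smooth. This gives (a). Statement (b) follows from (11), and (c) follows from (12) and (5) with $m=k$. The resulting $M$ depends only on $k,R_0,S_0$.

### Step 4. Uniqueness and the maximal interval

Let $f$ and $g$ be classical solutions on $[0,T]$ with the same data. Their forces are $C^1$ and bounded, so both solutions have compact support by (8). Now (13) with $\tilde f=f$ and $\tilde g=g$, together with Gronwall's lemma, gives $f=g$. There is consequently a unique classical solution $f$ on a maximal interval $[0,T_\varepsilon)$.

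Fix $T<T_\varepsilon$. The supports and $C^1$ norms of $f(t)$ are bounded for $0\le t\le T$. Steps 1–3 with $k=1$, combined with uniqueness, therefore give a single $\tau>0$ with this property: if $t_0\in[0,T]$ and $f(t_0)$ is smooth, then $f$ is smooth on $[t_0,t_0+\tau]\cap[0,T]$. Taking $t_0=0,\tau/2,\tau,\dots$ shows that $f$ is smooth on $[0,T]$. By Lemma 1, so are $E_f$ and $D_f^{[3]}$.

### Step 5. Identity (d)

Since $K$ is odd, $\langle\varphi,\psi\rangle=-\langle\psi,\varphi\rangle$. Dropping the subscript $f$, we get
$$D^{[2]}=\langle\rho^++\rho^-,\rho^+-\rho^-\rangle=2\langle\rho^-,\rho^+\rangle.$$
Integrating (1) in $p$ gives $\partial_t\rho^\pm=-\operatorname{div}j^\pm$. By antisymmetry and (3),
$$\frac{d}{dt}D^{[2]}=-2\langle\operatorname{div}j^-,\rho^+\rangle-2\langle\rho^-,\operatorname{div}j^+\rangle=B(f,f)=D^{[3]}.$$
This completes the proof. ∎

## 5. Remarks

**Other kernels.** After (2), the proof used only that $K$ is odd and belongs to $L^1+L^\infty$. The theorem therefore holds for every such kernel, with (2) as the definition of $H$ and with constants that also depend on $K$. This includes $K(x)=x/|x|^{s+1}$ for $2<s<3$. For these kernels $H$ has positive order $s-2$, so the $L^2$ bound used in [1] is false.

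**Scope.** Beyond the theorem, the argument in [1] gives a lifespan that does not depend on derivatives of the data, and a remark there notes continuation under a bound on the momentum support. These two facts are not part of the theorem and are not reproved here. Our $\hat T$ depends on $R_0$ and a $C^1$ bound for the data, as the theorem allows.

## References

[1] S. Bauer, *A non-relativistic model of plasma physics containing a radiation reaction term*, arXiv:1604.05869 (2016).

[2] M. Kunze and A. D. Rendall, *The Vlasov–Poisson system with radiation damping*, Ann. Henri Poincaré 2 (2001), 857–886.

[3] M. Kunze and A. D. Rendall, *Simplified models of electromagnetic and gravitational radiation damping*, Classical Quantum Gravity 18 (2001), 3573–3587.

[4] J. Chen and X. Zhang, *Global existence of small amplitude solutions to the Vlasov–Poisson system with radiation damping*, Internat. J. Math. 26 (2015).

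[5] J. Batt, *Global symmetric solutions of the initial value problem of stellar dynamics*, J. Differential Equations 25 (1977), 342–364.

[6] G. Rein, *Collisionless kinetic equations from astrophysics: the Vlasov–Poisson system*, in Handbook of Differential Equations: Evolutionary Equations, Vol. III, Elsevier, 2007, 383–476.

[7] A. Majda, *Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables*, Springer, 1984.

[8] E. Katriadakis, *Global well-posedness for the four-dimensional repulsive Vlasov–Poisson system and for Vlasov–Riesz equations*, arXiv:2609.09512 (2026).

[9] L. Lafleche and C. Saffirio, *Strong semiclassical limit from Hartree and Hartree–Fock to Vlasov–Poisson equation*, arXiv:2003.02926 (2020).
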